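# A short proof of the Marcoux–Popov–Radjavi theorem on finite-rank commutators with a masa

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marcoux, Popov and Radjavi proved that if an operator on a separable Hilbert space has finite-rank commutator with every projection in a masa, then it is a finite-rank perturbation of an element of the masa. We give a self-contained proof of about a page that includes all their rank bounds. The main point is that, on the continuous part of the masa, the perturbation is a rescaled weak limit of off-diagonal corners of the operator. A supplementary argument lowers the constant in their general bound from 6 to the optimal value 2.

## 1. The theorem and what is new

Let $H$ be a separable complex Hilbert space, $\mathcal D\subseteq\mathcal B(H)$ a maximal abelian self-adjoint algebra (masa), and $\mathcal P$ the set of projections in $\mathcal D$. Write $P^\perp=I-P$ and $[T,P]=TP-PT$.

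The range of $P$ is *almost-invariant* for $T$ if $P^\perp TP$ has finite rank. Since
$$[T,P]=P^\perp TP-PTP^\perp\qquad\text{and}\qquad P^\perp TP=P^\perp[T,P],$$
this holds for all $P\in\mathcal P$ if and only if $[T,P]$ has finite rank for all $P\in\mathcal P$.

**Theorem 1.** *Let $T\in\mathcal B(H)$, and suppose that $P^\perp TP$ has finite rank for every $P\in\mathcal P$. Then*
$$\kappa:=\sup_{P\in\mathcal P}\operatorname{rank}P^\perp TP<\infty,$$
*and $T=D+F$ with $D\in\mathcal D$ and $F$ of finite rank. Moreover:*

- *(a) if $\mathcal D$ is atomic, one can take $\operatorname{rank}F\le3\kappa$;*
- *(b) if $\mathcal D$ is continuous, then $F$ is unique and $\operatorname{rank}F\le\kappa$;*
- *(c) in general, one can take $\operatorname{rank}F\le4\kappa$.*

**Previous work.** With $6\kappa$ in (c), this is the main theorem of Marcoux, Popov and Radjavi [MPR, Theorem 4.7]. It is a finite-rank counterpart of the theorem of Johnson and Parrott [JP] on compact commutators, which we do not use. I know of no proof of the full theorem other than the original. For finite matrices, Karam [Ka, §4] also compares $\kappa$ with the least possible rank of $F$, under the names *disjoint rank* and *essential rank*.

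**What is new.** Our proof has three steps.

1. *Finiteness of $\kappa$.* The proof in [MPR, 4.2–4.4] uses a perturbation lemma and inductive constructions of measurable sets, in three cases. We apply Baire's theorem once, following Saks's classical argument for measures [S].

2. *The continuous part.* This is the main simplification. In [MPR, 3.2 and 4.5–4.7], a corner of maximal rank is localized on shrinking sets. The kernel of $F$ is then glued together from functions on their complements and identified by a matrix completion lemma. We replace all of this by one weak limit and one commutator identity. Weakly null sequences of unitaries are a familiar tool in work on compact commutators; see [JP, P]. The observation here is that a weak limit of corners recovers $F$, and so the rank bound comes with it.

3. *The atomic part.* We keep the maximality idea of [MPR] but apply it to vectors, which removes the block-matrix computations.

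Section 2 contains the whole proof of Theorem 1. Section 3, which is not needed for it, proves the following sharp bound. As far as I know, this bound is also new.

**Theorem 2.** *In Theorem 1, one can take $\operatorname{rank}F\le2\kappa$ for every masa. For each value of $\kappa$, this is best possible.*

## 2. Proof of Theorem 1

By the standard description of masas [KR, Theorem 9.4.1], we may assume that $\mathcal D=L^\infty(X,\mu)$ acts on $H=L^2(X,\mu)$, where $X=X_c\sqcup J$. Here $X_c$ is either empty or $[0,1]$ with Lebesgue measure, and $J\subseteq\mathbb N$ with $\mu(\{j\})=2^{-j}$.

We identify projections in $\mathcal D$ with measurable sets modulo null sets. Let $C$ be the projection given by $X_c$, and let $(e_j)_{j\in J}$ be the orthonormal basis of $C^\perp H$ given by the atoms. For $Y\subseteq J$, write $P_Y$ for the corresponding projection.

Limits of operators are taken in the weak operator topology. We use two elementary facts.

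**(W1)** *The operators of rank at most $n$ form a closed set.* Indeed, $\operatorname{rank}S\le n$ if and only if all determinants $\det(\langle Sx_i,y_l\rangle)_{i,l=0}^n$ vanish.

**(W2)** *If $A_n\to A$, $B_n\to B$ and $S$ has finite rank, then $A_nSB_n\to ASB$.* Indeed, for $S=\langle\,\cdot\,,v\rangle u$ we have $\langle A_nSB_nx,y\rangle=\langle B_nx,v\rangle\langle A_nu,y\rangle$.

### Step 1. The supremum $\kappa$ is finite

With the metric $\mu(P\triangle Q)$, the set $\mathcal P$ is a closed subset of $L^1(\mu)$, hence complete. Convergence in this metric implies strong operator convergence. By (W1), the sets
$$\{P\in\mathcal P:\operatorname{rank}[T,P]\le n\},\qquad n\ge1,$$
are therefore closed. They cover $\mathcal P$, so by Baire's theorem one of them, say the $n$th, contains a ball with centre $P_0$ and radius $\varepsilon>0$.

If $Q\in\mathcal P$ and $\mu(Q)<\varepsilon$, then $Q=(P_0\vee Q)-P_0Q^\perp$ is a difference of two members of this ball. Hence $\operatorname{rank}[T,Q]\le2n$. The same bound is trivial if $\operatorname{rank}Q\le1$.

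Partition $X$ into finitely many sets $E_1,\dots,E_m$, each of which is a single atom or has measure less than $\varepsilon$. For every $P\in\mathcal P$,
$$\operatorname{rank}P^\perp TP\le\operatorname{rank}[T,P]\le\sum_{i=1}^m\operatorname{rank}[T,PE_i]\le2nm.$$

### Step 2. We have $TC=D_c+F_c$ with $D_c\in\mathcal D$ and $\operatorname{rank}F_c\le\kappa$

Let $R_n\in\mathcal P$ be given by the points of $X_c$ whose $n$th binary digit is $1$. Testing on dyadic step functions shows that $R_n\to\frac12C$. Thus $R_n^\perp\to A:=I-\frac12C$, which is invertible in $\mathcal D$.

After passing to a subsequence, the bounded sequence $R_n^\perp TR_n$ has a limit $G$. Put $F_c=2A^{-1}G$. By (W1), $\operatorname{rank}F_c\le\kappa$.

Each $Q\in\mathcal P$ commutes with $R_n$, $A$ and $C$, and $[T,Q]$ has finite rank. So (W2) gives
$$[F_c,Q]=2A^{-1}\lim_n R_n^\perp[T,Q]R_n=[T,Q]C=[TC,Q].$$
Thus $D_c:=TC-F_c$ commutes with $\mathcal P$, and hence with $\mathcal D$. Since $\mathcal D$ is a masa, $D_c\in\mathcal D$.

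### Step 3. We have $TC^\perp=D_a+F_a$ with $D_a\in\mathcal D$ and $\operatorname{rank}F_a\le3\kappa$

Call a finite set $Y\subseteq J$ *free* if the $2|Y|$ vectors $e_j,Te_j$ $(j\in Y)$ are linearly independent. In that case $|Y|=\operatorname{rank}P_Y^\perp TP_Y\le\kappa$. Take a maximal free set $Y$, possibly empty, and let $W$ be the span of its $2|Y|$ vectors.

If $e_j\notin W$, maximality gives a scalar $d_j$ with $Te_j-d_je_j\in W$. If $e_j\in W$, put $d_j=0$. In both cases,
$$|d_j|\operatorname{dist}(e_j,W)\le\|T\|.\tag{1}$$
Since $W$ is finite-dimensional, $\operatorname{dist}(e_j,W)\ge\frac12$ for all but finitely many $j$. Hence $(d_j)$ is bounded.

Define $D_a\in\mathcal D$ by $D_aC=0$ and $D_ae_j=d_je_j$. Then $F_a:=TC^\perp-D_a$ vanishes on $CH$. Also $F_ae_j\in W$, except possibly when $e_j\in W$ and $j\notin Y$. There are at most $\dim W-|Y|=|Y|$ such indices, so
$$\operatorname{rank}F_a\le\dim W+|Y|\le3\kappa.$$

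### Conclusion

Take $D=D_c+D_a$ and $F=F_c+F_a$. This proves (c). If $\mathcal D$ is atomic, then $F_c=0$, which gives (a). If $\mathcal D$ is continuous, then $F_a=0$, which gives the bound in (b). Uniqueness in (b) holds because a nonzero multiplication operator on $L^2[0,1]$ has infinite rank. ∎

## 3. Supplement: the optimal constant

We prove Theorem 2 by choosing the space $W$ in Step 3 more carefully. Free sets are the matchings of a linear matroid parity problem. The use of a generic bivector below, and of an auxiliary subspace $K$, is adapted from Lovász's work on that problem [L1, L2]. No result from those papers is needed.

For a finite-dimensional subspace $K\subseteq H$, call a finite set $Y\subseteq J$ *$K$-free* if the vectors $e_j,Te_j$ $(j\in Y)$ are linearly independent modulo $K$. Let $\nu(K)$ be the largest size of a $K$-free set.

**Choosing $K$.** In Step 2 we have $G=GC$, so $D_c=D_cC$. Replace $T$ by $T-D_c$. This changes no corner $P^\perp TP$, and now $K_0:=\operatorname{ran}(TC)$ is finite-dimensional.

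Let $Y$ be $K_0$-free, and put $S=P_Y^\perp T(P_Y+C)$. The space $K_0+\operatorname{span}\{Te_j:j\in Y\}$ has dimension $\dim K_0+|Y|$ and meets $\ker P_Y^\perp$ trivially. Hence $\operatorname{rank}S=\dim K_0+|Y|$. By (W2),
$$(P_Y+R_n)^\perp T(P_Y+R_n)=R_n^\perp S(P_Y+R_n)\longrightarrow AS(P_Y+\tfrac12C)=ASA.$$
Since $A$ is invertible, (W1) gives $\operatorname{rank}S\le\kappa$. Thus $\dim K_0+\nu(K_0)\le\kappa$.

We can therefore choose $K\supseteq K_0$ of largest dimension subject to
$$\dim K+\nu(K)\le\kappa.$$
Write $k=\dim K$ and $r=\nu(K)$. If $e_j\notin K$, maximality gives $k+1+\nu(K+\mathbb Ce_j)>\kappa\ge k+r$. Hence
$$\nu(K+\mathbb Ce_j)\ge r\qquad\text{whenever }e_j\notin K.\tag{2}$$

**Choosing a bivector.** Work in the algebraic exterior algebra of $H/K$, and let $\Omega$ be the linear span of the bivectors $\omega_j=e_j\wedge Te_j$. A product of the $\omega_j$ is nonzero exactly when the indices are distinct and form a $K$-free set. Thus every product of $r+1$ elements of $\Omega$ is zero. If $Y$ is $K$-free of size $r$, then $\eta_Y:=\sum_{j\in Y}\omega_j$ satisfies
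$$\eta_Y^r=r!\bigwedge_{j\in Y}\omega_j\ne0.$$
Here powers are exterior powers, and zeroth powers equal $1$.

Let $\omega\in\Omega$ satisfy $\omega^r\ne0$. Since $\omega^{r+1}=0$, the normal form for bivectors gives $\omega=\sum_{i=1}^r u_i\wedge v_i$, with $2r$ independent vectors $u_i,v_i\in H/K$. Let $W_\omega\supseteq K$ be the preimage of their span in $H$. Then
$$\dim W_\omega=k+2r,\qquad x\in W_\omega\iff\omega^r\wedge x=0.$$
Each $W_\omega$ contains only finitely many of the $e_j$. Choose $\omega$ to minimize their number.

We claim that $e_j\in W_\omega$ implies $e_j\in K$. Suppose instead that $e_j\in W_\omega\setminus K$. By (2), there is a $(K+\mathbb Ce_j)$-free set $Y$ of size $r$, and then $\eta_Y^r\wedge e_j\ne0$. Consider the vector-valued polynomials
$$p_i(t)=(\omega+t\eta_Y)^r\wedge e_i.$$
The coefficient of $t^r$ in $p_j$ is nonzero, and $p_i(0)\ne0$ whenever $e_i\notin W_\omega$. Choose $t\in\mathbb C$ that is a root of none of these countably many nonzero polynomials. Then $\omega'=\omega+t\eta_Y$ satisfies $(\omega')^r\ne0$, and $W_{\omega'}$ contains fewer of the $e_i$ than $W_\omega$ does. This contradiction proves the claim.

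**The upper bound.** If $e_j\notin K$, then $e_j\notin W_\omega$ by the claim. The identity $\omega^r\wedge e_j\wedge Te_j=0$ therefore gives $Te_j\in W_\omega+\mathbb Ce_j$. Put
$$W=W_\omega+\operatorname{span}\{Te_j:e_j\in K\}.$$
At most $k$ of the $e_j$ lie in $K$, so $\dim W\le2k+2r\le2\kappa$.

For every $j$ there is now a scalar $d_j$ with $Te_j-d_je_j\in W$. These scalars satisfy (1), so they are bounded and define $D_a\in\mathcal D$ as in Step 3. Since $\operatorname{ran}(TC)=K_0\subseteq W$, the whole range of $T-D_a$ lies in $W$. Hence $\operatorname{rank}(T-D_a)\le2\kappa$.

**Sharpness.** Take the diagonal masa, and let $T$ be the direct sum of $m$ copies of
$$N=\begin{pmatrix}0&1&0\\0&0&1\\0&0&0\end{pmatrix}$$
and a zero operator. For a diagonal projection $P$ on $\mathbb C^3$, either $P$ or $P^\perp$ has rank at most $1$. Thus $\operatorname{rank}P^\perp NP\le1$, with equality for $P=\operatorname{diag}(0,1,0)$. So $\kappa=m$.

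However the diagonal of $N$ is changed, its upper right $2\times2$ minor equals $1$. Therefore $\operatorname{rank}(T-D)\ge2m=2\kappa$ for every diagonal operator $D$. ∎

## References

[JP] B. E. Johnson and S. K. Parrott, *Operators commuting with a von Neumann algebra modulo the set of compact operators*, J. Funct. Anal. 11 (1972), 39–61.

[KR] R. V. Kadison and J. R. Ringrose, *Fundamentals of the Theory of Operator Algebras*, Vol. II, Academic Press, 1986.

[Ka] T. Karam, *High-rank subtensors of high-rank tensors*, Advances in Combinatorics 2026:10; arXiv:2207.08030.

[L1] L. Lovász, *Selecting independent lines from a family of lines in a space*, Acta Sci. Math. (Szeged) 42 (1980), 121–131.

[L2] L. Lovász, *Singular spaces of matrices and their application in combinatorics*, Bol. Soc. Brasil. Mat. 20 (1989), 87–99.

[MPR] L. W. Marcoux, A. I. Popov and H. Radjavi, *On almost-invariant subspaces and approximate commutation*, J. Funct. Anal. 264 (2013), 1088–1111; arXiv:1204.4621. Numbering refers to the arXiv version.

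[P] S. Popa, *The commutant modulo the set of compact operators of a von Neumann algebra*, J. Funct. Anal. 71 (1987), 393–408.

[S] S. Saks, *Addition to the note on some functionals*, Trans. Amer. Math. Soc. 35 (1933), 965–970.
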